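\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\numberwithin{equation}{section}

\newcommand\ad{\operatorname{ad}}
\newcommand\rk{\operatorname{rk}}
\newcommand\codim{\operatorname{codim}}
\newcommand\diag{\operatorname{diag}}
\newcommand\so{\mathfrak{so}}
\renewcommand\gg{\mathfrak{g}}
\newcommand\ga{\mathfrak{a}}
\newcommand\gb{\mathfrak{b}}
\newcommand\gc{\mathfrak{c}}
\newcommand\gh{\mathfrak{h}}
\newcommand\gk{\mathfrak{k}}
\newcommand\gm{\mathfrak{m}}
\newcommand\gp{\mathfrak{p}}
\newcommand\gq{\mathfrak{q}}
\newcommand\bbr{\mathbb{R}}

\title{Restricted roots and index of symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berndt and Olmos showed that a proper totally geodesic submanifold of an
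irreducible Riemannian symmetric space $M$ of noncompact type has codimension
at least $\rk(M)$, and that this bound is attained exactly in the spaces
$SL_{r+1}(\bbr)/SO_{r+1}$ and $SO^o_{r,r+k}/SO_rSO_{r+k}$. We give a short
proof of both statements. It consists in counting the weights of the Lie
algebra generated by the submanifold on its orthogonal complement, and it uses
no earlier result on the index.
\end{abstract}

\maketitle

\section{Introduction}

The index of a connected Riemannian manifold $M$, a notion due to Onishchik
\cite{On}, is the number
\[
i(M)=\min_\Sigma\, \codim(\Sigma),
\]
where $\Sigma$ runs through the connected totally geodesic submanifolds of $M$
of positive codimension.

For irreducible symmetric spaces, Berndt and Olmos compared the index with the
rank $\rk(M)$. They established the inequality in the following theorem in
\cite{BO1}, and the description of the equality case is the main result of
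\cite{BO2}. Our purpose is to give a simpler proof of the whole statement.

\begin{teo}[Berndt and Olmos]\label{main}
Every irreducible Riemannian symmetric space $M$ of noncompact type satisfies
$\rk(M)\le i(M)$. The two numbers agree precisely when $M$ is isometric to a
member of one of the following families, with an invariant metric:
\begin{itemize}[leftmargin=.3in]
\item[\rm(i)] $SL_{r+1}(\bbr)/SO_{r+1}$ with $r\ge1$;
\item[\rm(ii)] $SO^o_{r,r+k}/SO_rSO_{r+k}$ with $r\ge1$, $k\ge0$ and
$(r,k)\ne(1,0),(2,0)$.
\end{itemize}
\end{teo}

\noindent
The index depends only on the Lie triple systems in a tangent space, so duality
carries the theorem over to spaces of compact type.

The proof in \cite{BO2} starts from two results of \cite{BO1}: the existence of
a maximal flat transversal to a given totally geodesic submanifold, and the
list of spaces of index at most three. Passing to boundary components reduces
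the problem to $E_6^6/Sp_4$. This space is excluded with the help of a
reflectivity criterion, which rests on Simons' holonomy theorem, and of the
classification of non-semisimple maximal totally geodesic submanifolds. The
index of every irreducible symmetric space has since been found, see
\cite{BO3}, \cite{BOR} and \cite{BO4}. Theorem \ref{main} can be read off from
the table in \cite{BO4}, but that table builds on \cite{BO2}.

None of these results is needed here. A totally geodesic submanifold of rank
$s$ generates a subalgebra $\gh$ of the isometry algebra $\gg$, and $\gh$ acts
faithfully on its orthogonal complement $\gq$. Hence $\gq$ has at least $s$
pairs of nonzero weights, and this already gives the inequality. In the
equality case there are exactly $s$ pairs, and their representatives are
linearly independent. Since $\gg$ embeds into $\Lambda^2\gq\oplus\gq$ as an
$\gh$-module, all nonzero weights of $\gg$ then lie in a root system of type
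$(B_s)$. It follows that the restricted root system of $M$, of rank $r$, is of
type $(B_r)$ or has fewer than $2r^2$ elements. The latter happens only for
$(A_r)$ and $(D_r)$, and the same argument supplies the multiplicities. There
is no induction, and no separate treatment of small rank or of exceptional
spaces. Apart from basic structure theory we use only the lists of root systems
and of symmetric spaces, as does \cite{BO2}, and they enter only at the end, to
identify $M$.

Several ingredients have precedents. The faithfulness of $\gq$ is a standard
fact. Restricting roots to a maximal abelian subspace of a Lie triple system is
the basic tool of Klein's classifications in rank two, see \cite{K}. Numbers of
roots occur in other estimates in \cite[Section 7]{BO2} and \cite{BO4}. The
idea of controlling real rank and roots through an indefinite orthogonal
algebra is familiar from the work of Zimmer \cite{Z} and of Bader and Nevo
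\cite{BN} on conformal actions. Onishchik's computations in rank two are also
Lie algebraic; we know them only from the accounts in \cite{BO1} and
\cite{BO4}.

Section \ref{preliminaries} fixes notation and states the classical facts that
we use. Section \ref{weights} contains the proof of the inequality and
describes the weights in the equality case. Section \ref{ex} recalls the
examples, and Section \ref{proof} shows that there are no others.

\section{Symmetric spaces and restricted roots}\label{preliminaries}

Our reference for the material in this section is \cite{H}. Throughout the
paper, $M=G/K$ is an irreducible Riemannian symmetric space of noncompact type
and of rank $r$, with $G$ the identity component of the isometry group. The
real Lie algebra $\gg$ of $G$ is simple. We write $\gg=\gk\oplus\gp$ for the
Cartan decomposition, $\theta$ for the Cartan involution and $B$ for the
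Killing form. Orthogonality refers to the inner product
$\langle X,Y\rangle=-B(X,\theta Y)$, for which $\ad(H)$ is self-adjoint
whenever $H\in\gp$.

The tangent spaces of the totally geodesic submanifolds through the base point
are the Lie triple systems in $\gp$, that is, the subspaces $\gm$ with
$[[\gm,\gm],\gm]\subset\gm$. Thus $i(M)$ is the smallest codimension of a Lie
triple system $\gm\ne\gp$.

A maximal abelian subspace $\ga$ of $\gp$ has dimension $r$ and gives an
orthogonal decomposition $\gg=\gg_0\oplus\bigoplus_{\alpha\in\Psi}\gg_\alpha$
into joint eigenspaces of $\ad(\ga)$. The set $\Psi\subset\ga^*$ of restricted
roots is an irreducible, possibly nonreduced, root system of rank $r$. The
multiplicities $\dim(\gg_\alpha)$ are invariant under the Weyl group. A finite
spanning set is preserved by at most one linear reflection sending a given
nonzero vector to its negative \cite[Chapter VI, \S1.1]{Bou}. So the type of
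$\Psi$ depends only on $\Psi$ as a subset of the vector space $\ga^*$, and can
be recognized without knowing the inner product.

\begin{table}[h]
\caption{The number of roots in the irreducible root systems}\label{roots}
{\footnotesize\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|ccccccccc|}
\hline
Type & $(A_r)$ & $(B_r),(C_r)$ & $(D_r)$ & $(BC_r)$ & $(E_6)$ & $(E_7)$ &
$(E_8)$ & $(F_4)$ & $(G_2)$\\
\hline
$|\Psi|$ & $r(r+1)$ & $2r^2$ & $2r(r-1)$ & $2r(r+1)$ & $72$ & $126$ & $240$ &
$48$ & $12$\\
\hline
\end{tabular}}
\end{table}

From Table \ref{roots} (see \cite[Chapter VI, \S4]{Bou}) we retain that
\begin{equation}\label{few}
|\Psi|<2r^2\quad\Longrightarrow\quad
\Psi\text{ is of type }(A_r),\ r\ge2,\text{ or of type }(D_r),\ r\ge4.
\end{equation}
In these two types the Weyl group is transitive on $\Psi$, so all roots have
the same multiplicity.

By Cartan's classification, $\Psi$ and its multiplicities determine $M$ up to
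scaling (see \cite{A} or \cite[Chapter X, Table VI]{H}). We need three
instances of this:
\begin{itemize}[leftmargin=.4in]
\item[(A)] If $\Psi$ is of type $(A_r)$ and all multiplicities are $1$, then
$M=SL_{r+1}(\bbr)/SO_{r+1}$.
\item[(B)] If $\Psi=\{\pm e_i\}\cup\{\pm e_i\pm e_j\mid i<j\}$ for a basis
$e_1,\ldots,e_r$ of $\ga^*$, and the roots $\pm e_i\pm e_j$ have multiplicity
$1$, then $M=SO^o_{r,r+k}/SO_rSO_{r+k}$, where $k\ge1$ is the common
multiplicity of the roots $\pm e_i$. This includes the real hyperbolic spaces,
for which $r=1$.
\item[(D)] If $\Psi$ is of type $(D_r)$, $r\ge4$, and all multiplicities are
$1$, then $M=SO^o_{r,r}/SO_rSO_r$.
\end{itemize}

\section{Weights of a Lie triple system}\label{weights}

Fix a Lie triple system $\gm\subset\gp$ of codimension $d\ge1$. Then
$\gh=[\gm,\gm]\oplus\gm$ is a proper $\theta$-invariant subalgebra of $\gg$
with $\gh\cap\gp=\gm$. Its orthogonal complement $\gq$ is $\theta$-invariant
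and is also the orthogonal complement of $\gh$ with respect to $B$. Therefore
$B$ is nondegenerate on $\gq$, and
\[
\gg=\gh\oplus\gq,\qquad [\gh,\gq]\subset\gq,\qquad \dim(\gq\cap\gp)=d.
\]

\begin{lema}\label{faithful}
The representation of $\gh$ on $\gq$ is faithful, and $\gh$ is isomorphic to an
$\gh$-submodule of $\Lambda^2\gq$.
\end{lema}

\begin{proof}
The kernel is an ideal of $\gh$ which commutes with $\gq$. It is therefore a
proper ideal of the simple Lie algebra $\gg$, hence zero. Thus
$X\mapsto\ad(X)|_\gq$ embeds $\gh$ equivariantly into $\so(\gq,B)$. The latter
is isomorphic to $\Lambda^2\gq$ via
$x\wedge y\mapsto B(x,\cdot)y-B(y,\cdot)x$.
\end{proof}

Choose a maximal abelian subspace $\gb$ of $\gm$, put $s=\dim(\gb)$, and choose
$\ga$ so that $\gb\subset\ga$. For $\lambda\in\gb^*$ let $\gg^\lambda$,
$\gh^\lambda$ and $\gq^\lambda$ be the weight spaces of $\ad(\gb)$ in $\gg$,
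$\gh$ and $\gq$. Upper indices thus refer to $\gb$ and lower indices to $\ga$.
We have $\gg^\lambda=\gh^\lambda\oplus\gq^\lambda$, and
\begin{equation}\label{fibre}
\gg^\lambda=\bigoplus_{\alpha\in\Psi,\ \alpha|_\gb=\lambda}\gg_\alpha
\qquad\text{for }\lambda\ne0.
\end{equation}
Since $\theta\gq^\lambda=\gq^{-\lambda}$, the nonzero weights of $\gq$,
repeated according to multiplicity, can be listed as
$\pm\lambda_1,\ldots,\pm\lambda_t$. Finally, put $\gc=\gq^0\cap\gp$.

\begin{prop}\label{bound}
We have $r\le d$. If $r=d$, then $\ga=\gg^0\cap\gp=\gb\oplus\gc$, $t=s$, and
$\lambda_1,\ldots,\lambda_s$ is a basis of $\gb^*$.
\end{prop}

\begin{proof}
The maximality of $\gb$ means that $\gh^0\cap\gp=\gb$, and so
$\ga\subset\gg^0\cap\gp=\gb\oplus\gc$. An element of $\gb$ annihilated by all
$\lambda_i$ acts trivially on $\gq$, and is zero by Lemma \ref{faithful}. Hence
the $\lambda_i$ span $\gb^*$, and $s\le t$. For $\lambda\ne0$ the involution
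$\theta$ interchanges $\gq^\lambda$ and $\gq^{-\lambda}$, so that
$(\gq^\lambda\oplus\gq^{-\lambda})\cap\gp$ has the same dimension as
$\gq^\lambda$. Summing over the pairs $\pm\lambda$ gives $d=t+\dim(\gc)$.
Altogether,
\[
r\le s+\dim(\gc)\le t+\dim(\gc)=d.
\]
If $r=d$, both inequalities are equalities, which gives the remaining
assertions.
\end{proof}

In particular, $\rk(M)\le i(M)$. When $d=r$ we consider the disjoint subsets
\[
\Delta_1=\{\pm\lambda_i\mid 1\le i\le s\},\qquad
\Delta_2=\{\pm\lambda_i\pm\lambda_j\mid 1\le i<j\le s\}
\]
of $\gb^*\setminus\{0\}$. They have $2s$ and $2s(s-1)$ elements, respectively.

\begin{lema}\label{shape}
If $d=r$, then:
\begin{itemize}[leftmargin=.3in]
\item[\rm(i)] $\gh^\lambda$ has codimension $1$ in $\gg^\lambda$ for all
$\lambda\in\Delta_1$;
\item[\rm(ii)] $\dim(\gg^\lambda)\le1$ for all $\lambda\in\Delta_2$;
\item[\rm(iii)] $\alpha|_\gb\in\Delta_1\cup\Delta_2$ for all $\alpha\in\Psi$.
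\end{itemize}
\end{lema}

\begin{proof}
By Proposition \ref{bound}, $\gq$ is the direct sum of $\gq^0$ and the
one-dimensional spaces $\gq^{\pm\lambda_i}$. This gives (i). As the $\lambda_i$
are linearly independent, it also shows that the nonzero weights of
$\Lambda^2\gq$ lie in $\Delta_1\cup\Delta_2$, and that the weight space for
$\pm\lambda_i\pm\lambda_j\in\Delta_2$ is the line
$\gq^{\pm\lambda_i}\wedge\gq^{\pm\lambda_j}$. Note that $\pm2\lambda_i$ does not
occur, because $\Lambda^2\gq^{\pm\lambda_i}=\{0\}$. By Lemma \ref{faithful},
the $\gb$-module $\gg=\gh\oplus\gq$ embeds into $\Lambda^2\gq\oplus\gq$. This
proves (ii), and proves (iii) for all roots with $\alpha|_\gb\ne0$. If there
were a root with $\alpha|_\gb=0$, then for $0\ne X\in\gg_\alpha$ the vector
$X-\theta X\in\gg_\alpha\oplus\gg_{-\alpha}$ would be a nonzero element of
$\gg^0\cap\gp$ orthogonal to $\ga$. This is impossible since
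$\gg^0\cap\gp=\ga$.
\end{proof}

\section{Examples with $\rk(M)=i(M)$}\label{ex}

The following Lie triple systems are those of \cite[Section 5]{BO2}.

\begin{prop}\label{examples}
Each space listed in Theorem {\rm\ref{main}} has rank and index equal to $r$.
\end{prop}

\begin{proof}
In both families the rank is $r$ and $\gp$ is a space of real symmetric
matrices. In family (i) it consists of all traceless symmetric matrices of size
$r+1$. In family (ii) it consists of the matrices
$\left(\begin{smallmatrix}0&C\\ C^T&0\end{smallmatrix}\right)$ with $C$ of size
$r\times(r+k)$. The elements of $\gp$ commuting with $\diag(1,\ldots,1,-1)$
form a Lie triple system. It is defined by the vanishing of the off-diagonal
entries in the last column, which in either family amounts to $r$ independent
linear conditions. Thus $i(M)\le r$, and equality follows from Proposition
\ref{bound}.
\end{proof}

\section{The classification}\label{proof}

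It remains to pass from the weights of $\gb$ to the roots of $\ga$.

\begin{prop}\label{count} {\sc (Root Count)}
Suppose that $\rk(M)=i(M)$. Then either $\Psi$ satisfies the hypothesis of
{\rm(B)}, or $|\Psi|<2r^2$ and some root has multiplicity $1$.
\end{prop}

\begin{proof}
We apply Section \ref{weights} to a Lie triple system of codimension $d=r$.

Assume first that $s=r$, that is, $\gb=\ga$. By Lemma \ref{shape} we have
$\Delta_1\subset\Psi\subset\Delta_1\cup\Delta_2$, and the roots lying in
$\Delta_2$ have multiplicity $1$. If $\Psi=\Delta_1\cup\Delta_2$, the
hypothesis of (B) holds with $e_i=\lambda_i$. Otherwise $r\ge2$ and
$|\Psi|<|\Delta_1|+|\Delta_2|=2r^2$. Moreover, $\Psi\ne\Delta_1$ because $\Psi$
is irreducible, so some root lies in $\Delta_2$ and has multiplicity $1$.

Now assume that $s<r$, so that $\ga=\gb\oplus\gc$ with $\gc\ne\{0\}$. Choose
$0\ne H\in\gc$ such that $\alpha(H)\ne0$ for every root $\alpha$ with
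$\alpha|_\gc\ne0$. Since $H\in\gq$ we have $[H,\gh]\subset\gq$, and so the
quadratic form
\[
Q(X)=\langle[H,X],X\rangle
\]
vanishes on $\gh$. We count the roots $\alpha$ with a given restriction
$\lambda=\alpha|_\gb$, using \eqref{fibre} and Lemma \ref{shape}.

If $\lambda\in\Delta_2$, then $\dim(\gg^\lambda)\le1$. So there is at most one
such root, and it has multiplicity $1$.

If $\lambda\in\Delta_1$, then $Q$ vanishes on the hyperplane $\gh^\lambda$ of
$\gg^\lambda$. A subspace of $\gg^\lambda$ on which $Q$ is definite therefore
has dimension at most $1$. Now $Q$ is positive definite on the sum of the root
spaces $\gg_\alpha\subset\gg^\lambda$ with $\alpha(H)>0$, and negative definite
on the sum of those with $\alpha(H)<0$. So there is at most one root of each of
these two kinds, and it has multiplicity $1$. There is also at most one root
with $\alpha|_\gb=\lambda$ and $\alpha(H)=0$, since such a root vanishes on
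$\gc$. Thus at most three roots restrict to $\lambda$.

Adding up, we obtain
\[
|\Psi|\le|\Delta_2|+3|\Delta_1|=2s(s-1)+6s<2(s+1)^2\le2r^2 .
\]
We have also seen that every root with $\alpha(H)\ne0$ has multiplicity $1$,
and such a root exists because $\Psi$ spans $\ga^*$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
The inequality is contained in Proposition \ref{bound}, and the listed spaces
attain it by Proposition \ref{examples}. Conversely, suppose that
$\rk(M)=i(M)$. In the first case of Proposition \ref{count}, (B) gives
$M=SO^o_{r,r+k}/SO_rSO_{r+k}$ with $k\ge1$. In the second case $\Psi$ is of
type $(A_r)$ or $(D_r)$ by \eqref{few}. All multiplicities are then equal to
each other, and hence to $1$. By (A) and (D), $M$ is $SL_{r+1}(\bbr)/SO_{r+1}$
with $r\ge2$, or $SO^o_{r,r}/SO_rSO_r$ with $r\ge4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} S.~Araki,
On root systems and an infinitesimal classification of irreducible symmetric
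spaces, \emph{J. Math. Osaka City Univ.} \textbf{13} (1962), 1--34.

\bibitem{BN} U.~Bader, A.~Nevo,
Conformal actions of simple Lie groups on compact pseudo-Riemannian manifolds,
\emph{J. Differential Geom.} \textbf{60} (2002), 355--387.

\bibitem{BO1} J.~Berndt, C.~Olmos,
On the index of symmetric spaces,
\emph{J. Reine Angew. Math.} \textbf{737} (2018), 33--48; arXiv:1401.3585.

\bibitem{BO2} J.~Berndt, C.~Olmos,
Maximal totally geodesic submanifolds and index of symmetric spaces,
\emph{J. Differential Geom.} \textbf{104} (2016), 187--217; arXiv:1405.0598.

\bibitem{BO3} J.~Berndt, C.~Olmos,
The index of compact simple Lie groups,
\emph{Bull. Lond. Math. Soc.} \textbf{49} (2017), 903--907; arXiv:1703.05555.

\bibitem{BO4} J.~Berndt, C.~Olmos,
The index conjecture for symmetric spaces,
\emph{J. Reine Angew. Math.} \textbf{772} (2021), 187--222; arXiv:2003.01393.

\bibitem{BOR} J.~Berndt, C.~Olmos, J.~S.~Rodr\'{\i}guez,
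The index of exceptional symmetric spaces,
\emph{Rev. Mat. Iberoam.} \textbf{37} (2021), 1599--1627; arXiv:1905.06250.

\bibitem{Bou} N.~Bourbaki,
\emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, Berlin, 2002.

\bibitem{H} S.~Helgason,
\emph{Differential geometry, Lie groups, and symmetric spaces},
Academic Press, New York, 1978.

\bibitem{K} S.~Klein,
Totally geodesic submanifolds of the complex quadric,
\emph{Differential Geom. Appl.} \textbf{26} (2008), 79--96.

\bibitem{On} A.~L.~Onishchik,
Totally geodesic submanifolds of symmetric spaces (Russian),
\emph{Geometric methods in problems of algebra and analysis} \textbf{2}
(1980), 64--85.

\bibitem{Z} R.~J.~Zimmer,
Split rank and semisimple automorphism groups of $G$-structures,
\emph{J. Differential Geom.} \textbf{26} (1987), 169--173.

\end{thebibliography}

\end{document}
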